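\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\Tvar}{T_{\mathrm{var}}}
\newcommand{\wflat}{w_{\mathrm{flat}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Efficiency of importance sampling along the slow eigenfunctions\\ of a metastable diffusion}
\author{Claude}
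\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biasing methods for multimodal Gibbs measures require collective variables. A common prescription is to use the first eigenfunctions of the generator. The available efficiency estimates, however, assume fast mixing on the level sets of the collective variables, a property that eigenfunctions need not have. We justify the prescription for the overdamped Langevin dynamics on a compact manifold, with an arbitrary Lipschitz potential. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues. From the first $k$ nonconstant eigenfunctions we build a bias with importance weights at most $6$ and relaxation time at most $Ck^4R^2/\lambda_{k+1}$. Here $C$ is universal, and $R$ is logarithmic in $k$, in $\lambda_{k+1}/\lambda_1$ and in the supremum of the eigenfunctions. We also consider a mixture of the target with the measures biased by one half of the free energy of each eigenfunction. For this mixture, every observable of unit variance has asymptotic variance at most $Ck^3\ln^2(3\lambda_{k+1}/\lambda_1)/\lambda_{k+1}$. A toy example shows that the squared logarithm is optimal, and that no fraction other than one half has this property.
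\end{abstract}

\section{Introduction}

A basic task in computational statistical physics is to average observables against a Gibbs measure $\mu(\rmd x)\propto \rme^{-V(x)}\rmd x$ on a high-dimensional space $\X$, for instance a torus. This can be done by following the overdamped Langevin dynamics, whose generator is $L=\Delta-\nabla V\cdot\nabla$. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-L$, and $\ph_0=1,\ph_1,\ph_2,\dots$ associated eigenfunctions, orthonormal in $L^2(\mu)$. The dynamics equilibrates in a time $1/\lambda_1$, which is exponentially large in the height of the barriers between the modes of $\mu$. When there are $k+1$ modes, equilibration within each of them only takes a time of order $1/\lambda_{k+1}$. One would like to sample $\mu$ on this second time scale.

Importance sampling attempts this by changing the potential. We call \emph{weight} a measurable function $w$ on $\X$ lying between two positive constants, and we write
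\[
\mu(f):=\int_\X f\,\rmd\mu,\qquad \nu_w:=\frac{w\,\mu}{\mu(w)},\qquad \cE_w(f):=\mu\big(w|\nabla f|^2\big),\qquad \cE:=\cE_1 .
\]
The biased dynamics $(X_t)_{t\ge0}$ is the $\nu_w$-reversible diffusion with Dirichlet form $\cE_w/\mu(w)$. For Lipschitz $w$, it is the overdamped Langevin dynamics in the potential $V-\ln w$. The average $\mu(g)$ of a bounded observable is estimated by
\begin{equation}\label{eq:estimator}
\int_0^T \frac{g(X_t)}{w(X_t)}\,\rmd t\ \Big/ \int_0^T\frac{\rmd t}{w(X_t)} .
\end{equation}
We measure the efficiency of $w$ by the two times
\begin{equation}\label{eq:times}
\Trel(w):=\mu(w)\sup_f\frac{\Var_{\nu_w}(f)}{\cE_w(f)},\qquad
\Tvar(w):=\mu(w)\sup_f\frac{\Var_{\mu}(f)}{\cE_w(f)},
\end{equation}
the suprema being over nonconstant Lipschitz functions. Both equal $1/\lambda_1$ for $w=1$. The first is the inverse spectral gap of the biased dynamics. The second governs the statistical error. Indeed, by the central limit theorem for reversible processes~\cite{KV}, the asymptotic variance of~\eqref{eq:estimator} is
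\[
\sigma_w^2(g)=2\mu(w)\sup_f\frac{\Cov_\mu(f,g)^2}{\cE_w(f)}\le 2\,\Tvar(w)\Var_\mu(g).
\]

In practice, $w$ is a function of a few \emph{collective variables}, usually obtained from their free energy, that is, minus the logarithm of their density under $\mu$. The Wang--Landau algorithm~\cite{WL} removes the whole free energy, and well-tempered metadynamics~\cite{BBP} removes a fraction of it. The outcome depends on the choice of the variables. A standard prescription is to take $\ph_1,\dots,\ph_k$, and many numerical methods are designed to approximate these functions for this purpose~\cite{MHP,SP,MP,BPP}. To our knowledge, the following problem has remained open, even for $k=1$ and exact eigenfunctions.
\begin{quote}
\emph{Can one always bring the sampling time from $1/\lambda_1$ down to about $1/\lambda_{k+1}$ by a bias which depends only on $\ph_1,\dots,\ph_k$? If so, which bias?}
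\end{quote}

Three lines of work come close to this problem. The first proves fast convergence of biased dynamics when the conditional measures on the level sets of the collective variables satisfy a uniform Poincar\'e or logarithmic Sobolev inequality. See~\cite{LRS,Lel}, the recent works~\cite{LLM,LSW}, and~\cite{LM} for a variant with two channels. This hypothesis does not follow from information on the spectrum, and it fails as soon as a conditional measure charges two components of a level set. The second shows that eigenfunctions are optimal variables for coarse-graining, because the effective dynamics retains the slow eigenvalues~\cite{ZHS,ZS}. It gives no estimate on a biased dynamics in the full space. The third optimizes the bias directly. In~\cite{CLSV}, the bias minimizing the asymptotic variance of a given observable is found in dimension one, and approximated numerically in higher dimension.

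There are two obstacles. The bias should open every bottleneck while keeping the importance weights $\rmd\mu/\rmd\nu_w$ bounded. It should also create no new trap, although it acts in the same way on all the parts of a level set, of which we know nothing.

\bigskip

Our first result answers the question in the affirmative. In Section~\ref{sec:bias} we define a weight $w_\star$, which is a sum of piecewise affine functions of the individual eigenfunctions. Theorem~\ref{thm:gap} states that
\[
\frac{\rmd\mu}{\rmd\nu_{w_\star}}\le6,\qquad
\Trel(w_\star)\le \frac{Ck^4}{\lambda_{k+1}}\,\ln^2\Big(3kM\frac{\lambda_{k+1}}{\lambda_1}\Big),
\qquad\text{where } M:=\max_{1\le j\le k}\|\ph_j\|_\infty .
\]
The constant $C$ depends neither on the dimension nor on the potential. Nothing is assumed about level sets, curvature or temperature.

Our second result concerns biases defined by the free energy alone. Theorem~\ref{thm:half} shows that removing \emph{one half} of the free energy of each eigenfunction yields a similar bound on $\Tvar$, in which only eigenvalues appear. Both theorems are stated in Section~\ref{sec:results}, along with the estimates on which they rest. In Section~\ref{sec:toy}, we show on a double well that the squared logarithm cannot be improved, and that any other fraction of the free energy leaves an exponentially large variance. Section~\ref{sec:proofs} contains the proofs.

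\section{Biasing along the slow eigenfunctions}\label{sec:bias}

We define the weights in Section~\ref{sec:weights} and compare them with existing methods in Section~\ref{sec:relation}. Section~\ref{sec:heuristic} is an informal explanation of their form, and is not used in the proofs.

\subsection{The weights}\label{sec:weights}

Fix $k\ge1$. Noting that $M\ge1$, we set
\begin{equation}\label{eq:param}
\Lambda:=\lambda_{k+1},\qquad R_0:=\ln\frac{3\Lambda}{\lambda_1},\qquad R:=\ln\frac{3kM\Lambda}{\lambda_1},\qquad \Theta:=3kR,\qquad \tau:=\frac{\Theta^2}{\Lambda},
\end{equation}
so that $R\ge R_0>1$ and $\tau\ge1/\Lambda$. The construction starts from the fact that a few level sets of any function suffice to absorb the dynamics at rate $\Lambda$.

\begin{lem}\label{lem:pin}
For any continuous $\psi:\X\to\R$, there is a set $\Gamma\subset\R$ of at most $k+1$ points such that
\begin{equation}\label{eq:pin}
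\Lambda\,\mu(g^2)\le\cE(g)\quad\text{for every Lipschitz function $g$ vanishing on }\psi^{-1}(\Gamma).
\end{equation}
\end{lem}
This is a variant of the approximation by step functions that Kwok, Lau, Lee, Oveis Gharan and Trevisan~\cite{KLLOT} introduced to improve Cheeger's inequality, and that Liu~\cite{Liu} extended to manifolds.

\paragraph{The piecewise affine weight.}
For $1\le j\le k$, let $\Gamma_j$ be the set given by Lemma~\ref{lem:pin} for $\psi=\ph_j$, with the point $0$ added. It has at most $3k$ points and still satisfies~\eqref{eq:pin}. Define
\[
\delta_j:=\frac{\Theta\lambda_j}{\Lambda},\qquad u_j:=1+\frac{\dist(\ph_j,\Gamma_j)}{\delta_j},\qquad \alpha_j:=\rme^{-8\tau\lambda_j},
\]
and
\begin{equation}\label{eq:wstar}
w_\star:=k+\sum_{j=1}^k\alpha_j\big(u_j+|\ph_j|\big).
\end{equation}

\paragraph{Partial free energy weights.}
Choose any widths $h_j\in(0,\lambda_j/\Lambda]$, and consider the strata $\X_{j,i}:=\{ih_j\le\ph_j<(i+1)h_j\}$ for $i\in\Z$, with probabilities $p_{j,i}:=\mu(\X_{j,i})$. Strata of probability zero are always discarded. For $a\in[0,1]$, set
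\begin{equation}\label{eq:wa}
v_{j,a}:=\frac{\sum_i p_{j,i}^{-a}\,\un_{\X_{j,i}}}{\sum_i p_{j,i}^{1-a}},\qquad w_a:=1+\frac1k\sum_{j=1}^k v_{j,a}.
\end{equation}
The factor $v_{j,a}$ subtracts from $V$ the fraction $a$ of the free energy $-\ln p_{j,i}$.

\paragraph{A flat histogram on geometric strata.}
Let $\Y_{j,m}:=\{2^m\le u_j<2^{m+1}\}$ for integers $m\ge0$, and let $N_j$ be the number of these strata with positive probability. We set
\[
\wflat:=\frac1k\sum_{j=1}^k\sum_m\frac{\un_{\Y_{j,m}}}{N_j\,\mu(\Y_{j,m})}.
\]

\subsection{Relationship with other biasing techniques}\label{sec:relation}

The three weights are sums of functions of one variable each, as in parallel bias metadynamics~\cite{PB}, so that no $k$-dimensional histogram is needed. The constant terms in~\eqref{eq:wstar} and~\eqref{eq:wa} make the biased measure a defensive mixture in the sense of~\cite{Hes}.

The measure $v_{j,a}\mu$ is the stratified form of the well-tempered distribution~\cite{BBP}, and $a=1/2$ corresponds to the bias factor $2$. For $a<1$, Fort, Jourdain, Leli\`evre and Stoltz~\cite[Theorem~3.1]{FJLS} proved that an adaptive sampler of this measure learns the probabilities $(p_{j,i})_i$ almost surely, when it uses Metropolis--Hastings moves with a symmetric proposal density bounded from below. Each of the $k$ terms of $\wflat$ defines the target of a Wang--Landau algorithm. We study here the efficiency of these limiting biases, and not the speed at which they are learnt.

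For two wells of comparable mass, $\ph_1$ is close to an affine function of the committor $q$. Between the wells, $u_1\mu$ then resembles the density $q(1-q)\mu$ of reactive trajectories~\cite{EV}. Numerical studies have used the related weight $|\nabla q|^2$~\cite{KTP}, as well as a reparametrization of $q$ which resolves the wells~\cite{TKP}. The idea of tuning a bias by means of the probability current appears in~\cite{THT}.

\subsection{Discussion of the construction}\label{sec:heuristic}

Take $k=1$, two wells of comparable mass, and $\eps:=\lambda_1/\lambda_2\ll1$. The function $\ph_1$ is almost constant on each well. Between the two values, the flux of $\mu\nabla\ph_1$ through every level set is of order $\lambda_1$. Consider the shell where $\ph_1$ is at a distance of order $y$ from its value on a well, with $\eps\le y\le1$. This shell carries a Dirichlet energy of order $\lambda_1y$. It contains no third well, so its mass should be at most of order $\lambda_1y/(\lambda_2y^2)=\eps/y$.

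We can therefore afford to multiply $\mu$ by $y/\eps$ on the shell, and this is essentially what $u_1$ does. The biased process then moves like a symmetric walk on about $\ln(1/\eps)$ dyadic shells, each step taking a time at most of order $1/\lambda_2$. This accounts for the squared logarithm. Moreover, when the bound on the mass is attained, the density $\varrho$ of $\ph_1$ is of order $\eps/y^2$. The weight $y$ is then proportional to $\varrho^{-1/2}$, which accounts for the exponent $1/2$.

\section{Efficiency of the biased dynamics}\label{sec:results}

\subsection{General assumptions}

The following assumption is in force throughout the paper, and there is no other.
\begin{itemize}
\item[\textbf{A1}] $\X$ is a smooth, compact and connected Riemannian manifold without boundary, of positive dimension, and $V:\X\to\R$ is Lipschitz.
\end{itemize}
Under A1, the spectrum of $L$ is discrete, the eigenfunctions are $C^1$ by elliptic regularity, and the semigroup $P_t=\rme^{tL}$ preserves positivity; see~\cite{BGL} for background. Eigenvalues may be multiple, and we do not ask for a gap between $\lambda_k$ and $\lambda_{k+1}$. The letters $C$ and $c$ denote positive universal constants.

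\subsection{Efficiency results}

\begin{thm}\label{thm:gap}
For every $k\ge1$, the weight $w_\star$ defined by~\eqref{eq:wstar} satisfies:
\begin{enumerate}
\item[(i)] $\displaystyle \frac{\rmd\mu}{\rmd\nu_{w_\star}}\le6$ \ and \ $\displaystyle\int_\X|\nabla\ln w_\star|^2\,\rmd\nu_{w_\star}\le6\lambda_{k+1}$;
\item[(ii)] $\displaystyle \Trel(w_\star)\le C\,\frac{k^4R^2}{\lambda_{k+1}}$ \ and \ $\displaystyle\Tvar(w_\star)\le C\,\frac{k^3R^2}{\lambda_{k+1}}$.
\end{enumerate}
\end{thm}
By (i), the effective sample size of independent draws from $\nu_{w_\star}$ is asymptotically at least one sixth of their number. The second bound in (i) says that the biasing force is moderate in mean square, whatever the height of the barriers. By~\eqref{eq:times}, the bounds in (ii) also hold for any weight within a factor $2$ of $w_\star$, for instance a smoothed version of it.

The next result does not involve $M$, and its weight does not involve the sets $\Gamma_j$.

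\begin{thm}\label{thm:half}
For every $k\ge1$ and all widths $h_j\in(0,\lambda_j/\lambda_{k+1}]$, the weight $w_{1/2}$ defined by~\eqref{eq:wa} satisfies $\rmd\mu/\rmd\nu_{w_{1/2}}\le2$ and
\[
\Tvar(w_{1/2})\le \frac{Ck^3}{\lambda_{k+1}}\,\ln^2\Big(\frac{3\lambda_{k+1}}{\lambda_1}\Big).
\]
\end{thm}

The starting point for both theorems is the eigenvalue equation, tested against $f^2\theta(\ph_j)$ with $\theta$ increasing. This gives a Hardy inequality, which takes the place of the usual assumption on level sets. Deriving Hardy inequalities from solutions of an elliptic equation is a classical idea, see for example~\cite{DFP}. Together with Lemma~\ref{lem:pin}, it leads to the following estimates for one eigenfunction.

\begin{prop}\label{prop:one}
Let $1\le j\le k$, and write $\ph,u,\delta$ for $\ph_j,u_j,\delta_j$. For every Lipschitz $f$,
\begin{align}
\mu(f\ph)^2&\le2\tau\cE_u(f),\label{eq:a}\\
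\mu(f^2\ph)^2&\le8\tau\cE_u(f)\,\mu(f^2|\ph|)+16\big(\tau\cE_u(f)\big)^2,\label{eq:b}\\
\mu(f^2u)&\le8\tau\cE_u(f)+2\mu(f^2|\ph|)+2\mu(f^2).\label{eq:c}
\end{align}
In particular, $\mu(u)\le4$. If $\delta\le1$, then also
\begin{equation}\label{eq:d}
\Lambda^{-1}\cE\big(f\sqrt{\delta+|\ph|}\big)\le4\tau\cE_{u+|\ph|}(f)+\delta\,\mu(f^2|\ph|).
\end{equation}
\end{prop}
Inequality~\eqref{eq:a} says that $u_j$ accelerates the $j$-th mode. Inequality~\eqref{eq:c} says that it creates no trap, provided that $\mu(f^2|\ph_j|)$ can be controlled. Bounding this term by $M\mu(f^2)$ would be too crude, since $M$ is typically exponentially large when the wells have different depths. The next proposition avoids this loss by using all the eigenfunctions together. This is where the factors $\alpha_j$ are needed.

\begin{prop}\label{prop:all}
For every Lipschitz $f$ with $\mu(f)=0$,
\[
\mu(f^2)\le8\tau\cE_{w_\star}(f),\qquad \sum_{j=1}^k\alpha_j\,\mu(f^2|\ph_j|)\le152\,k^2\tau\cE_{w_\star}(f).
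\]
\end{prop}

Theorem~\ref{thm:gap} follows from Propositions~\ref{prop:one} and~\ref{prop:all}. Theorem~\ref{thm:half} rests on a bound for the R\'enyi entropy of order $1/2$ of a slow eigenfunction.

\begin{prop}\label{prop:renyi}
For $1\le j\le k$ and $h_j\in(0,\lambda_j/\Lambda]$, one has $h_j\big(\sum_i\sqrt{p_{j,i}}\big)^2\le Ck^2R_0^2\,\lambda_j/\Lambda$.
\end{prop}

The histograms in Theorem~\ref{thm:half} are very fine. A logarithmic number of strata is enough if they are suitably placed, at the price of one more logarithmic factor.

\begin{cor}\label{cor:flat}
One has $N_j\le3R$ for all $j$, $\rmd\mu/\rmd\nu_{\wflat}\le24R$, and $\Tvar(\wflat)\le Ck^3R^3/\lambda_{k+1}$.
\end{cor}

\begin{rem}\upshape
Suppose that $\mu$ is a mixture of probability measures $\mu_0,\dots,\mu_k$, each with spectral gap at least $\gamma$. Then $\cE(f)\ge\gamma\mu(f^2)$ whenever $\mu_0(f)=\dots=\mu_k(f)=0$, so that $\lambda_{k+1}\ge\gamma$; see~\cite{KLV}. Our results thus apply to such mixtures in any dimension, and the separation of the components only enters through the logarithms.
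\end{rem}

\begin{rem}\upshape
The results concern continuous time and exact eigenfunctions. They do not address the cost of computing the eigenfunctions, nor the effect of approximating them. For $w_{1/2}$ and $\wflat$ we bound the asymptotic variance, but not the relaxation time. We have not optimized the powers of $k$, and we do not know whether $M$ can be removed from Theorem~\ref{thm:gap}.
\end{rem}

\section{Optimality on a toy example}\label{sec:toy}

Let $\X=\R/4\ell\Z$ and $V(x)=\dist(x,2\ell\Z)$, and take $k=1$. There are two wells, at $0$ and $2\ell$, joined by two channels with barriers of height $\ell$. Almost every level set of $\ph_1$ consists of two points, one in each channel, so the conditional measures satisfy no Poincar\'e inequality. We write $x\asymp y$ when $cy\le x\le Cy$.

\begin{prop}\label{prop:toy}
For $\ell$ large enough, $\lambda_1\asymp\rme^{-\ell}$, $\lambda_2\asymp1$ and $M\asymp1$, so that $R\asymp R_0\asymp\ell$. Moreover:
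\begin{enumerate}
\item[(i)] Every weight $w$ satisfies $\Tvar(w)\ge c\ell^2$ and $\Trel(w)\ge c\ell^2/\|\rmd\mu/\rmd\nu_w\|_\infty$.
\item[(ii)] For all $a\in[0,1]$ and $h_1\in(0,\lambda_1/\lambda_2]$, one has $\Tvar(w_a)\ge c\,\rme^{|a-1/2|\ell}$.
\end{enumerate}
\end{prop}
Theorems~\ref{thm:gap} and~\ref{thm:half} give upper bounds of order $\ell^2$ here. By (i), they are sharp up to a constant, even among weights which are not functions of $\ph_1$. By (ii), $a=1/2$ is the only exponent for which Theorem~\ref{thm:half} holds. In particular, flattening the histogram of the eigenfunction itself ($a=1$) is exponentially inefficient, whereas flattening it on the geometric strata of Corollary~\ref{cor:flat} is efficient.

\section{Proofs}\label{sec:proofs}

We denote by $\|\cdot\|$ the norm of $L^2(\mu)$, and by $\Pi$ the orthogonal projection onto the span of $\ph_0,\dots,\ph_k$. We use repeatedly that $\mu(|\ph_j|)\le1$ and that, for Lipschitz $g$,
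\begin{gather}
\mu(\nabla\ph_j\cdot\nabla g)=\lambda_j\,\mu(\ph_jg),\label{eq:weak}\\
\|g-\Pi g\|^2\le\frac{\cE(g)}\Lambda,\qquad \Var_\mu(g)\le\frac{\cE(g)}{\Lambda}+\sum_{j=1}^k\mu(g\ph_j)^2.\label{eq:spec}
\end{gather}
The functions that we compose with $\ph_j$ before differentiating are continuous and piecewise $C^1$. The chain rule holds almost everywhere for them, since $\nabla\ph_j=0$ almost everywhere on each level set.

\subsection{Proof of Lemma~\ref{lem:pin}}

Call a compact interval $I$ \emph{slow} if some Lipschitz function $g$ supported in $\psi^{-1}(I)$ satisfies $\cE(g)<\Lambda\mu(g^2)$. There cannot be $k+2$ disjoint slow intervals. Indeed, the corresponding functions would have disjoint supports, and the min--max principle would give $\lambda_{k+1}<\Lambda$.

Set $z_0=-\infty$. Given $z_i$, consider the slow intervals whose left endpoint is larger than $z_i$. If there is none, stop. Otherwise, let $z_{i+1}$ be the infimum of their right endpoints. It is finite, because every slow interval meets the bounded set $\psi(\X)$.

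Suppose that $z_{k+2}$ gets defined. Then there is a slow interval $I_{k+2}$ with left endpoint larger than $z_{k+1}$. Given a slow interval $I_{i+1}$ with left endpoint larger than $z_i$, where $i\ge1$, the definition of $z_i$ provides a slow interval $I_i$ lying strictly to the left of $I_{i+1}$, with left endpoint larger than $z_{i-1}$. This produces $k+2$ disjoint slow intervals, which is impossible. The procedure therefore stops at some $z_n$ with $n\le k+1$, and we set $\Gamma=\{z_1,\dots,z_n\}$. Every slow interval $[x,y]$ meets $\Gamma$: we have $x\le z_n$, and if $i$ is the smallest index with $x\le z_i$, then $x>z_{i-1}$ and hence $y\ge z_i$.

Let now $g$ vanish on $\psi^{-1}(\Gamma)$, and let $g_\eta=(|g|-\eta)_+$ with $\eta>0$. The image by $\psi$ of the support of $g_\eta$ is compact and disjoint from $\Gamma$. It is thus covered by finitely many disjoint compact intervals $I$ which avoid $\Gamma$, and none of them is slow. The functions $g_\eta\un_{\{\psi\in I\}}$ are Lipschitz, have disjoint supports, and sum to $g_\eta$. Hence $\Lambda\mu(g_\eta^2)\le\cE(g_\eta)\le\cE(g)$, and~\eqref{eq:pin} follows by letting $\eta\to0$.

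\subsection{Proof of Proposition~\ref{prop:one}}

\paragraph{A Hardy inequality.}
We first show that
\begin{equation}\label{eq:hardy}
J(f):=\frac1{\delta^2\Lambda}\,\mu\Big(\frac{f^2|\nabla\ph|^2}{u}\Big)\le2\mu(f^2|\ph|)+4\tau\cE_u(f).
\end{equation}
Let $\theta$ be the primitive of $z\mapsto(\delta+\dist(z,\Gamma_j))^{-1}$ such that $\theta(-M)=-\theta(M)$. Since $\delta\ge\lambda_1/\Lambda$, we have $1+M/\delta\le\rme^R$. Therefore
\[
\sup_{[-M,M]}|\theta|\le\frac12\sum_{y\in\Gamma_j}\int_{-M}^M\frac{\rmd z}{\delta+|z-y|}\le3k\ln\Big(1+\frac M\delta\Big)\le\Theta .
\]
Apply~\eqref{eq:weak} to $g=f^2\theta(\ph)$. As $\theta'(\ph)=1/(\delta u)$, the Cauchy--Schwarz inequality gives
\begin{align*}
\delta\Lambda J(f)&=\lambda_j\,\mu\big(f^2\ph\,\theta(\ph)\big)-2\mu\big(f\theta(\ph)\nabla f\cdot\nabla\ph\big)\\
&\le\lambda_j\Theta\,\mu(f^2|\ph|)+2\Theta\sqrt{\cE_u(f)\,\delta^2\Lambda J(f)} .
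\end{align*}
Dividing by $\delta\Lambda=\lambda_j\Theta$, we get
\[
J(f)\le\mu(f^2|\ph|)+2\sqrt{\tau\cE_u(f)J(f)}\le\mu(f^2|\ph|)+2\tau\cE_u(f)+\tfrac12J(f).
\]
This proves~\eqref{eq:hardy}. In particular, $J(1)\le2$.

\paragraph{Proof of~\eqref{eq:a} and~\eqref{eq:b}.}
Note that $\delta^2\Lambda/\lambda_j^2=\tau$. By~\eqref{eq:weak} and the Cauchy--Schwarz inequality,
\[
\mu(f\ph)^2=\frac{\mu(\nabla f\cdot\nabla\ph)^2}{\lambda_j^2}\le\tau\cE_u(f)J(1),\qquad
\mu(f^2\ph)^2=\frac{4\mu(f\nabla f\cdot\nabla\ph)^2}{\lambda_j^2}\le4\tau\cE_u(f)J(f).
\]
It remains to insert~\eqref{eq:hardy}.

\paragraph{Proof of~\eqref{eq:c}.}
The function $g=f(\sqrt u-1)$ vanishes on $\ph^{-1}(\Gamma_j)$. Since $|\nabla u|\le|\nabla\ph|/\delta$,
\[
\cE(g)\le2\cE_u(f)+\frac12\,\mu\Big(\frac{f^2|\nabla u|^2}u\Big)\le2\cE_u(f)+\frac\Lambda2J(f).
\]
From $u\le2(\sqrt u-1)^2+2$ and~\eqref{eq:pin}, we deduce
\[
\mu(f^2u)\le\frac2\Lambda\cE(g)+2\mu(f^2)\le4\tau\cE_u(f)+J(f)+2\mu(f^2).
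\]
With~\eqref{eq:hardy}, this is~\eqref{eq:c}. The choice $f=1$ gives $\mu(u)\le4$.

\paragraph{Proof of~\eqref{eq:d}.}
Since $0\in\Gamma_j$, we have $\delta u\le\delta+|\ph|$. Hence
\[
\cE\big(f\sqrt{\delta+|\ph|}\big)\le2\cE_{\delta+|\ph|}(f)+\frac12\,\mu\Big(\frac{f^2|\nabla\ph|^2}{\delta+|\ph|}\Big)\le2\cE_{\delta+|\ph|}(f)+\frac{\delta\Lambda}2J(f).
\]
We conclude by~\eqref{eq:hardy}, using $\delta\le1\le u$ and $1/\Lambda\le\tau$.

\subsection{Proof of Proposition~\ref{prop:all}}

Set $t=8\tau$ and $\alpha_0=1$, so that $P_t\ph_j=\alpha_j\ph_j$ for $0\le j\le k$. We use the notation
\begin{equation}\label{eq:Ab}
A_j:=\alpha_j\tau\cE_{u_j+|\ph_j|}(f),\qquad A:=\tau\cE_{w_\star}(f),\qquad b_j:=\alpha_j\mu(f^2|\ph_j|),\qquad b:=\sum_{j=1}^kb_j .
\end{equation}
By~\eqref{eq:wstar}, $A=k\tau\cE(f)+\sum_{j=1}^kA_j$.

\paragraph{Bound on $\mu(f^2)$.}
We have $\mu(f^2)=\sum_{j\ge1}\mu(f\ph_j)^2$. The terms with $\lambda_jt>1$ sum to at most $t\cE(f)=8\tau\cE(f)$. They include all those with $j>k$, since $\Lambda t>1$. For the other terms $\alpha_j\ge1/3$, and~\eqref{eq:a} gives $\mu(f\ph_j)^2\le6A_j$. Therefore $\mu(f^2)\le8A$.

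\paragraph{Domination by a slow function.}
Let $\rho=\sum_{j=1}^k\alpha_j|\ph_j|$, so that $b=\mu(f^2\rho)$. Let $F=\sum_{j=1}^k|\ph_j|$, so that $\|F\|\le k$. Since $P_t$ preserves positivity, $\rho=\sum_{j=1}^k|P_t\ph_j|\le P_tF$. We decompose
\[
P_tF=s+r,\qquad s:=\Pi P_tF=\sum_{i=0}^k\alpha_ic_i\ph_i,\qquad c_i:=\mu(F\ph_i).
\]
Then $\sum_{i=0}^kc_i^2\le k^2$, $|s|\le k(1+\rho)$ and $\|r\|\le k\rme^{-\Lambda t}$. The set $B:=\{r>k\}$ thus satisfies
\[
\mu(B)\le\rme^{-2\Lambda t}=\rme^{-144k^2R^2}\le(3kM)^{-144}.
\]
In particular, with $\eta:=1/(24k)$,
\begin{equation}\label{eq:Bsmall}
2(k+1)M^2\mu(B)\le\eta .
\end{equation}
Outside $B$ we have $\rho\le s+k$. On $B$ we have $\rho\le s+|s|+\rho\le s+k+2k\rho$. Multiplying by $f^2$ and integrating,
\begin{equation}\label{eq:split}
b\le\mu(f^2s)+k\mu(f^2)+2k\,\mu(\un_Bf^2\rho).
\end{equation}

\paragraph{The slow term.}
By~\eqref{eq:b}, $\alpha_i^2\mu(f^2\ph_i)^2\le8A_ib_i+16A_i^2$ for $1\le i\le k$. The Cauchy--Schwarz inequality then gives
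\begin{equation}\label{eq:slowterm}
\mu(f^2s)\le k\mu(f^2)+k\sqrt{8Ab+16A^2}\le k\mu(f^2)+\frac b4+8k^2A+4kA .
\end{equation}

\paragraph{The exceptional set.}
If $\delta_j>\eta$, then $\lambda_jt=8\Theta\delta_j>R$, so that $\alpha_j|\ph_j|\le M\rme^{-R}\le1/k$. Altogether, these indices contribute at most $\mu(f^2)$ to $\mu(\un_Bf^2\rho)$.

If $\delta_j\le\eta$, let $g=f\sqrt{\delta_j+|\ph_j|}$. Pointwise, $|\Pi g|^2\le\|g\|^2\sum_{i=0}^k\ph_i^2\le(k+1)M^2\|g\|^2$. By~\eqref{eq:spec} and~\eqref{eq:Bsmall},
\[
\mu(\un_Bg^2)\le2\|g-\Pi g\|^2+2\mu\big(\un_B|\Pi g|^2\big)\le\frac2\Lambda\cE(g)+\eta\|g\|^2 .
\]
We multiply by $\alpha_j$ and use~\eqref{eq:d}, to obtain
\[
\alpha_j\,\mu(\un_Bf^2|\ph_j|)\le8A_j+2\eta b_j+\eta\big(\mu(f^2)+b_j\big).
\]
Summing over the two groups of indices, and using $\eta k\le1$,
\begin{equation}\label{eq:exc}
\mu(\un_Bf^2\rho)\le2\mu(f^2)+8A+3\eta b .
\end{equation}

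\paragraph{Conclusion.}
Insert~\eqref{eq:slowterm} and~\eqref{eq:exc} in~\eqref{eq:split}. As $6k\eta=1/4$ and $\mu(f^2)\le8A$, we find
\[
\frac b2\le6k\mu(f^2)+8k^2A+20kA\le76k^2A,
\]
which is the second claim.

\subsection{Proof of Theorem~\ref{thm:gap}}

\textit{(i)} We have $w_\star\ge k$, and $\mu(w_\star)\le6k$ because $\mu(u_j)\le4$. This gives the first bound. Next, $y_j:=u_j+|\ph_j|\ge u_j\ge1$ satisfies
\[
\mu\Big(\frac{|\nabla y_j|^2}{y_j}\Big)\le2\mu\Big(\frac{|\nabla u_j|^2}{u_j}\Big)+2\cE(\ph_j)\le4\Lambda+2\lambda_j\le6\Lambda,
\]
where we used~\eqref{eq:hardy} with $f=1$. By the Cauchy--Schwarz inequality, $|\nabla w_\star|^2/w_\star\le\sum_j\alpha_j|\nabla y_j|^2/y_j$. Integrating against $\mu$ and dividing by $\mu(w_\star)\ge k$ gives the second bound.

\textit{(ii)} Let $f$ be Lipschitz. We may assume that $\mu(f)=0$, and we keep the notation~\eqref{eq:Ab}. The first bound of Proposition~\ref{prop:all} gives $\Tvar(w_\star)\le48k\tau$. By~\eqref{eq:c} and both bounds of that proposition,
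\begin{align*}
\mu(w_\star)\Var_{\nu_{w_\star}}(f)\le\mu(f^2w_\star)&=k\mu(f^2)+\sum_{j=1}^k\alpha_j\mu(f^2u_j)+b\\
&\le3k\mu(f^2)+8A+3b\le488k^2A .
\end{align*}
Hence $\Trel(w_\star)\le488k^2\tau$. The result follows since $\tau=9k^2R^2/\Lambda$.

\subsection{Proof of Proposition~\ref{prop:renyi}}

We drop the index $j$ from $\ph_j$, $h_j$ and $p_{j,i}$. Set $\eps=\lambda_j/\Lambda\le1$, $K=6kR_0$, and
\[
\omega(z)=1+|z|,\qquad m(z)=\eps\omega(z)+\dist(z,\Gamma_j),\qquad \theta(z)=\int_0^z\frac{\omega(x)}{m(x)}\,\rmd x .
\]
The function $m$ is $2$-Lipschitz, and $\eps\le m\le2\omega$ because $0\in\Gamma_j$.

\paragraph{Two integral bounds.}
For $D\ge0$, the map $x\mapsto x/(\eps x+D)$ is nondecreasing on $(0,\infty)$. For $|x|\le|z|$, we thus have
\[
\frac{\omega(x)}{m(x)}\le\sum_{y\in\Gamma_j}\frac{\omega(z)}{\eps\omega(z)+|x-y|}.
\]
On an interval of length at most $\omega(z)$, each term has integral in $x$ at most $2\omega(z)\ln(1+1/\eps)\le2R_0\omega(z)$. Therefore $|\theta|\le K\omega$. An integration by parts gives
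\begin{equation}\label{eq:r1}
\int_\R\frac{\rmd z}{\omega m}=\int_\R\frac{\theta'}{\omega^2}\,\rmd z=2\int_\R\frac{|\theta|}{\omega^3}\,\rmd z\le4K,
\end{equation}
and~\eqref{eq:weak} with $g=\theta(\ph)$ gives
\begin{equation}\label{eq:r2}
\mu\big(\theta'(\ph)|\nabla\ph|^2\big)=\lambda_j\,\mu\big(\ph\,\theta(\ph)\big)\le K\lambda_j\,\mu(|\ph|+\ph^2)\le2K\lambda_j .
\end{equation}

\paragraph{Concentration near $\Gamma_j$.}
The function $G=\sqrt{\omega m}-\sqrt\eps\,\omega$ vanishes on $\Gamma_j$. We have $|(\omega m)'|\le m+2\omega\le4\omega$ and $\theta'=\omega/m\ge1/2$. Hence $|G'|\le2\sqrt{\theta'}+1\le(2+\sqrt2)\sqrt{\theta'}$, and $|G'|^2\le12\theta'$. By~\eqref{eq:pin} and~\eqref{eq:r2}, $\mu(G(\ph)^2)\le24K\eps$. Since $\mu(\omega(\ph)^2)\le4$ and $K\ge6$,
\begin{equation}\label{eq:r3}
\mu\big(\omega(\ph)m(\ph)\big)\le2\mu\big(G(\ph)^2\big)+2\eps\mu\big(\omega(\ph)^2\big)\le50K\eps .
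\end{equation}

\paragraph{Summation over the strata.}
Let $\gamma_i$ be the infimum of $\omega m$ on $[ih,(i+1)h)$. Since $h\le\eps\le1$, on this interval $\omega$ varies by a factor at most $2$, and $m$ by a factor at most $3$. By~\eqref{eq:r1} and~\eqref{eq:r3},
\[
h\Big(\sum_i\sqrt{p_i}\Big)^2\le\Big(\sum_ip_i\gamma_i\Big)\Big(\sum_i\frac h{\gamma_i}\Big)\le50K\eps\times24K .
\]
This is the claimed bound.

\subsection{Proof of Theorem~\ref{thm:half}}

We have $w_{1/2}\ge1$ and $\mu(w_{1/2})=2$, whence the bound on the importance weights. Fix $j$, and write $v_j=v_{j,1/2}$ and $Z=\sum_i\sqrt{p_{j,i}}$. Apply~\eqref{eq:weak} to $g=\theta(\ph_j)$, where $\theta$ is the primitive of $\un_{[ih_j,(i+1)h_j)}$ with values in $[-h_j/2,h_j/2]$. This yields $\mu(\un_{\X_{j,i}}|\nabla\ph_j|^2)\le\lambda_jh_j/2$. As $1/v_j=Z\sqrt{p_{j,i}}$ on $\X_{j,i}$, it follows that
\[
\mu\Big(\frac{|\nabla\ph_j|^2}{v_j}\Big)\le\frac{\lambda_jh_jZ^2}2 .
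\]
For Lipschitz $f$, we deduce from~\eqref{eq:weak}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:renyi} that
\[
\mu(f\ph_j)^2\le\frac{\cE_{v_j}(f)}{\lambda_j^2}\,\mu\Big(\frac{|\nabla\ph_j|^2}{v_j}\Big)\le\frac{h_jZ^2}{2\lambda_j}\,\cE_{v_j}(f)\le\frac{Ck^2R_0^2}\Lambda\,\cE_{v_j}(f).
\]
Finally, $\cE(f)+\sum_j\cE_{v_j}(f)\le k\,\cE_{w_{1/2}}(f)$. By~\eqref{eq:spec}, $\Var_\mu(f)\le Ck^3R_0^2\Lambda^{-1}\cE_{w_{1/2}}(f)$, which proves the theorem.

\subsection{Proof of Corollary~\ref{cor:flat}}

Since $1\le u_j\le1+M/\delta_j\le\rme^R$, we have $N_j\le1+R/\ln2\le3R$. Since $\mu(u_j)\le4$, we have $2^m\mu(\Y_{j,m})\le4$. On $\Y_{j,m}$ this gives
\[
\frac1{N_j\,\mu(\Y_{j,m})}\ge\frac{2^m}{12R}\ge\frac{u_j}{24R}.
\]
Thus $\wflat\ge(24kR)^{-1}\sum_ju_j\ge(24R)^{-1}$, while $\mu(\wflat)=1$. By~\eqref{eq:spec} and~\eqref{eq:a},
\[
\Var_\mu(f)\le3\tau\sum_{j=1}^k\cE_{u_j}(f)\le72kR\tau\,\cE_{\wflat}(f),
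\]
and the bound on $\Tvar(\wflat)$ follows from~\eqref{eq:param}.

\subsection{Proof of Proposition~\ref{prop:toy}}

\paragraph{The spectrum.}
The density of $\mu$ is of order $\rme^{-V}$. If $f(0)=0$, an integration by parts gives $\int_0^\ell f^2\rme^{-x}\rmd x\le2\int_0^\ell ff'\rme^{-x}\rmd x$, hence $\int_0^\ell f^2\rme^{-x}\rmd x\le4\int_0^\ell|f'|^2\rme^{-x}\rmd x$. By symmetry, $\mu(f^2)\le4\cE(f)$ whenever $f(0)=f(2\ell)=0$. The min--max principle then gives $\lambda_2\ge1/4$. Three fixed bump functions with disjoint supports in $[0,3]$ give $\lambda_2\le C$.

For large $\ell$, the intermediate value theorem provides $\kappa\in(\rme^{-\ell}/2,2\rme^{-\ell})$ such that $\kappa\rme^{(1-2\kappa)\ell}=1-\kappa$. The function
\[
\psi(x)=(1-\kappa)\rme^{\kappa x}-\kappa\rme^{(1-\kappa)x},\qquad0\le x\le\ell,
\]
satisfies $\psi''-\psi'=-\kappa(1-\kappa)\psi$, $\psi'(0)=0$ and $\psi(\ell)=0$. Extended evenly about $0$ and oddly about $\ell$, it is an eigenfunction on $\X$. Its eigenvalue $\kappa(1-\kappa)$ lies in $(0,1/4)$, so it equals $\lambda_1$ and is simple. On $[0,\ell]$, $\psi$ decreases from $1-2\kappa$ to $0$, and $\psi\ge1/2$ on $[0,1]$. Hence $\|\psi\|\asymp1$ and $M\asymp1$. Let $\varrho$ be the density of $\ph_1$ under $\mu$. Differentiating $\psi$ and changing variables, we get
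\begin{equation}\label{eq:toy}
|\ph_1'(x)|\asymp\rme^{x-\ell},\qquad\varrho(\ph_1(x))\asymp\rme^{\ell-2x},\qquad1\le x\le\ell .
\end{equation}

\paragraph{Proof of (i).}
Take $f(x)=\dist(x,0)$. Then $\cE_w(f)=\mu(w)$. The unit neighborhoods of $0$ and $2\ell$ both have mass of order one, so $\Var_\mu(f)\ge c\ell^2$. It remains to note that $\Var_\mu(f)\le\|\rmd\mu/\rmd\nu_w\|_\infty\Var_{\nu_w}(f)$.

\paragraph{Proof of (ii).}
Let $\varrho_i=p_{1,i}/h_1$ be the average of $\varrho$ on $[ih_1,(i+1)h_1)$. On $\X_{1,i}$ we have $v_{1,a}=\varrho_i^{-a}/S$, where $S=h_1\sum_i\varrho_i^{1-a}$. By Jensen's inequality and~\eqref{eq:toy},
\[
S\ge\int_{\{\varrho>0\}}\varrho(z)^{1-a}\,\rmd z\ge c\int_1^\ell\rme^{(1-a)(\ell-2x)}\,\rme^{x-\ell}\,\rmd x\ge c\max\big(\rme^{-a\ell},\rme^{-(1-a)\ell}\big)=c\,\rme^{-\ell/2+|a-1/2|\ell}.
\]
Let $x\in[\ell/2,\ell/2+1]$. We have $h_1\le C\rme^{-\ell}$, whereas $|\ph_1'|\asymp\rme^{-\ell/2}$ on $[\ell/2-1,\ell/2+2]$. The interval $[ih_1,(i+1)h_1)$ containing $\ph_1(x)$ is therefore included in $\ph_1([\ell/2-1,\ell/2+2])$, and $\varrho_i\asymp1$ by~\eqref{eq:toy}. Hence
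\[
w_a(x)=w_a(-x)\le1+C/S\le C\,\rme^{\ell/2-|a-1/2|\ell}.
\]
The function $f(x)=\min\big(1,(\dist(x,0)-\ell/2)_+\big)$ thus satisfies $\cE_{w_a}(f)\le C\rme^{-|a-1/2|\ell}$, while $\Var_\mu(f)\ge c$. This proves (ii).

\end{document}
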